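\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\bydef}{\stackrel{\mbox{\tiny\textnormal{def}}}{=}}

\title{Localized patterns of arbitrary shape and symmetry in the Swift-Hohenberg PDE in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we ask which symmetries and which large-scale shapes a stationary localized solution of the Swift-Hohenberg PDE can have on $\R^2$ and $\R^3$, and we prove that there is no restriction. Almost every finite set of points, once sufficiently dilated, lies within a bounded distance of the spots of a solution. As a consequence, every compact set is a limit of rescaled localized patterns. Moreover, every group which is the symmetry group of some localized function is the exact symmetry group of a localized solution. These statements hold for almost all parameters when the cubic term is focusing, at any distance from onset. For either sign of the cubic term, they hold for almost all parameters near onset in $\R^2$ and for all parameters near onset in $\R^3$. With an additional quintic term, we obtain local minimizers of the energy of every shape in $\R^3$. Finally, we compute the non-radial spectrum of the spherical spot near onset. Its first bifurcation occurs just before its fold, in degree six, and creates icosahedral localized patterns. The proofs do not use computer assistance.
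\end{abstract}

\section{Introduction}
In this paper, we study the geometry of the stationary localized solutions of the Swift-Hohenberg equation (SH)
\begin{equation}\label{eq:SH}
u_t=-\big((I_d+\Delta)^2u+\mu u+\nu_1u^2+\nu_2u^3+\nu_3u^5\big),\qquad x\in\R^m,\quad m\in\{2,3\},
\end{equation}
where $\mu>0$. Our main concern is the usual quadratic-cubic model $\nu_3=0$. The quintic term will only be needed for a stability statement.

Numerical work has revealed a great variety of localized patterns in SH and related models, from hexagon patches in the plane \cite{LSAC} to icosahedral structures in space \cite{SAKR}. We refer to \cite{BHL} for a survey. Radial solutions are the best understood. For small $\mu$, spots were constructed in \cite{LS} for $m=2$, in \cite{MS} for $m=3$, and in \cite{Hill} for any dimension. The papers \cite{LS,Hill} also find the scaling of their fold. Dihedral patterns near onset were obtained in \cite{HBL} for a Galerkin truncation. For the full planar equation, computer-assisted proofs have provided non-radial solutions \cite{CLN}, stability results \cite{Cadiot}, and a branch of hexagon patches passing through two folds \cite{XWX}.

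Our starting point is the work of Blanco and Cadiot \cite{BC}. They give a method for certifying that a computed localized solution is invariant under a group $\cG$, and apply it to seven planar patterns with $\cG=D_j$, $j\in\{2,4,5,6,8,10,12\}$. Each group and each parameter value requires its own computation. They name symmetry breaking bifurcations as a future goal, and explain that the cost of their method prevents them from treating $m=3$. Behind that work lies a general question: which symmetries, and more generally which shapes, can a localized pattern have?

Theorem \ref{th:main} answers this question on large sets of parameters, in both dimensions. Almost any finite set of points can be dilated, and then moved by a bounded amount, so as to become the set of spots of a solution. The symmetry group can be prescribed as well, and it is determined exactly. In $\R^3$ all point groups occur, including the icosahedral, the chiral and the trivial ones, and they all occur at the same parameter value. Theorem \ref{th:stable} provides stable patterns of every shape in $\R^3$. Theorem \ref{th:bif} concerns patterns with a single core: branches with icosahedral, octahedral and tetrahedral symmetry bifurcate from the spherical spot at explicit thresholds. We know of no earlier existence proof for a non-radial localized solution of \eqref{eq:SH} on $\R^3$ with $\nu_1\ne0$.

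It has long been known from formal arguments that spots with oscillating tails form bound states \cite{AGLR}. Rings of such spots are studied in \cite{NX}, and a rigorous reduction of the dynamics of distant pulses is given in \cite{ZM}. Our own reduction follows the Lyapunov-Schmidt scheme of \cite{FW}, in weighted supremum norms as in \cite{dPFM}. The closest existence result known to us is \cite{AMPW}, where solutions of $\Delta u-u+u^3=0$ without symmetry are built on $\R^2$ along special balanced networks. There, all the relevant forces act between nearest neighbors. In an arbitrary configuration, the forces live on many exponential scales, and most of them are far smaller than the error term of the usual reduction. We overcome this with two ingredients. The first is a cluster expansion, in the spirit of statistical mechanics, in which the interaction of a group of spots is controlled by the length of the shortest tour through them. The second is a system of coordinates made of mutual distances, chosen greedily from the shortest to the longest, using generic ranks as in rigidity theory \cite{AR}. In each of these coordinates, a single pair interaction dominates.

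The construction requires one spot which is nondegenerate with respect to all perturbations, radial or not. Away from onset, we find it by counting, modulo two, the nondegenerate solutions whose Fourier transform is positive. Positivity in Fourier space was used for solitary waves in \cite{Benjamin}, deformation to a second order equation appears in \cite{FL}, and the parity principle comes from analytic bifurcation theory \cite{BT}. Near onset in $\R^3$, we compute the limiting spectrum of the spot in terms of Legendre polynomials.

\subsection{Notations and assumptions}
We write the stationary problem as
\begin{equation}\label{eq:stat}
\LL u=f(u),\qquad \LL\bydef(I_d+\Delta)^2+\mu,\qquad f(u)\bydef-\nu_1u^2-\nu_2u^3-\nu_3u^5 .
\end{equation}
A \emph{localized solution} is a real solution $u\in H^4(\R^m)$. It is smooth and belongs to the space $C_0$ of continuous functions vanishing at infinity. Localized solutions are the critical points in $H^2$ of
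\[
\mathcal{E}(u)\bydef\int_{\R^m}\tfrac12\big((I_d+\Delta)u\big)^2+\tfrac\mu2u^2+\tfrac{\nu_1}3u^3+\tfrac{\nu_2}4u^4+\tfrac{\nu_3}6u^6\,dx .
\]
We call a solution \emph{stable} if it is a local minimizer of $\mathcal E$ in $H^2$. For a nonzero $u\in C_0$, we define its symmetry group and its shape as
\[
\Sym(u)\bydef\{\gamma\text{ isometry of }\R^m:\ u\circ\gamma=u\},\qquad \Omega(u)\bydef\{x:\ |u(x)|\ge\tfrac12\|u\|_\infty\}.
\]

A \emph{spot} is a nonzero radial localized solution $U$. It is \emph{nondegenerate} if the kernel of $\LL-f'(U)$ in $H^4(\R^m)$ is spanned by $\partial_1U,\dots,\partial_mU$. Its \emph{index} is the number of negative eigenvalues of this operator.

\begin{assumption}\label{ass}
Equation \eqref{eq:stat} has a nondegenerate spot $U$.
\end{assumption}

By the implicit function theorem in the radial class, a nondegenerate spot persists when the parameters vary. Translations keep $m$ eigenvalues at zero, so the spot remains nondegenerate, with the same index. Hence Assumption \ref{ass} holds on an open set of parameters.

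Set $\eps\bydef\sqrt\mu$ and let $k=b+ia$, with $a,b>0$, satisfy $k^2=1+i\eps$. The decaying fundamental solution $\Phi$ of $-\Delta-k^2$ is $\frac i4H_0^{(1)}(k|x|)$ if $m=2$ and $e^{ik|x|}/(4\pi|x|)$ if $m=3$. The kernel of $\LL^{-1}$ is $G\bydef\eps^{-1}\operatorname{Im}\Phi$, and $|G|+|\nabla G|\le Ce^{-a|x|}$. Given $\theta\in(0,a)$ and a $1$-Lipschitz function $\psi\ge0$, we write $\|v\|_\psi\bydef\sup e^{\theta\psi}|v|$. Then
\begin{equation}\label{eq:weight}
\|G*h\|_\psi+\|\nabla G*h\|_\psi\le C\|h\|_\psi ,
\end{equation}
with $C$ independent of $\psi$.

Section \ref{sec:inter} estimates the interaction of distant spots, and Section \ref{sec:equil} finds their equilibria. Section \ref{sec:spots} verifies Assumption \ref{ass} in three regimes. The main theorems are stated and proved in Section \ref{sec:main}. Two technical proofs are given in the appendices.

\section{The interaction of spots}\label{sec:inter}
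In this section and the next, Assumption \ref{ass} holds. We fix a number $N$ of spots and $\theta\in(\frac23a,a)$. Constants may depend on $N$, $\theta$ and $U$, but not on the positions of the spots. Our first lemma says that the tail of a spot always oscillates.

\begin{lemma}\label{lem:tail}
For every $\theta'<a$, we have $|U|+|\nabla U|\le C_{\theta'}e^{-\theta'|x|}$. Moreover, there exist $A>0$ and $\varphi\in\R$ such that the radial function $J\bydef U*f(U)$ satisfies
\[
-J'(r)=r^{-\frac{m-1}2}e^{-ar}\big(A\sin(br-\varphi)+o(1)\big)\qquad\text{as }r\to\infty .
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:tail}.
\end{proof}

\subsection{Reduction to the positions}
Let $Z\bydef\chi\nabla U$, where $\chi\ge0$ is smooth, radial, compactly supported, and normalized so that the matrix $\int Z\otimes\nabla U$ is the identity. Note that $\int UZ=0$. Given $p=(p_1,\dots,p_N)\in(\R^m)^N$, we write
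\[
U_i\bydef U(\cdot-p_i),\qquad Z_i\bydef Z(\cdot-p_i),\qquad d(p)\bydef\min_{i\ne j}|p_i-p_j| .
\]
The letters $S$ and $T$ denote subsets of $\{1,\dots,N\}$.

\begin{lemma}\label{lem:lin}
There exist $d_0,\delta,C>0$ with the following property. Let $d(p)\ge d_0$, and let $V\in C_0$ satisfy $\|V-\sum_{i\in S}f'(U_i)\|_\infty\le\delta$. For all $h\in C_0$ and $\eta_i\in\R^m$, the problem
\begin{equation}\label{eq:lin}
\LL v-Vv=h+\sum_{i\in S}\lambda_i\cdot Z_i,\qquad \int vZ_i=\eta_i\quad(i\in S)
\end{equation}
has a unique solution $v\in C_0$, $\lambda_i\in\R^m$. For every $1$-Lipschitz $\psi\ge0$, it satisfies
\begin{equation}\label{eq:linest}
\|v\|_\psi+\max_ie^{\theta\psi(p_i)}|\lambda_i|\le C\Big(\|h\|_\psi+\max_ie^{\theta\psi(p_i)}|\eta_i|\Big).
\end{equation}
\end{lemma}
\begin{proof}
The map $v\mapsto G*(Vv)$ is compact on $C_0$, so \eqref{eq:lin} is a Fredholm problem of index zero and it suffices to prove \eqref{eq:linest}. Replacing $\psi$ by $\min(\psi,n)$ and letting $n\to\infty$, we may assume that $\psi$ is bounded. We may then take $V=\sum f'(U_i)$, since the difference is absorbed when $\delta$ is small.

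Suppose that, along a sequence with $d(p)\to\infty$, the left side of \eqref{eq:linest} equals $1$ while the bracket on the right tends to $0$. Fix $i\in S$. By \eqref{eq:weight}, the functions $e^{\theta\psi(p_i)}v(p_i+\cdot)$ and their gradients are bounded by $Ce^{\theta|x|}$. Along a subsequence they converge locally uniformly to some $\tilde v$, and $e^{\theta\psi(p_i)}\lambda_i\to\tilde\lambda$. Dominated convergence gives
\[
\tilde v=G*\big(f'(U)\tilde v+\tilde\lambda\cdot Z\big),\qquad\int\tilde vZ=0 .
\]
By Lemma \ref{lem:tail}, $f'(U)\tilde v$ decays exponentially, so $\tilde v\in H^4$. Testing the equation with $\nabla U$ yields $\tilde\lambda=0$. Nondegeneracy and the constraint then yield $\tilde v=0$.

This holds for each $i$, and $V$ is small far from the points $p_i$. Therefore $\|Vv+h+\sum\lambda_i\cdot Z_i\|_\psi\to0$. By \eqref{eq:weight} we get $\|v\|_\psi\to0$, a contradiction.
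\end{proof}

\begin{lemma}\label{lem:red}
If $d(p)$ is large, the problem
\begin{equation}\label{eq:proj}
\LL u_S-f(u_S)=\sum_{i\in S}\lambda_i^S\cdot Z_i,\qquad\int u_SZ_i=0\quad(i\in S)
\end{equation}
has a unique solution with $u_S-\sum_{i\in S}U_i$ in a small fixed ball of $C_0$. This difference tends to $0$ in $C_0$ as $d(p)\to\infty$, and $p\mapsto u_S\in H^4$ is smooth. The function $E_S(p)\bydef\mathcal E(u_S)$ only depends on the set $\{p_i\}_{i\in S}$ up to isometry. Finally,
\begin{equation}\label{eq:grad}
\nabla_{p_i}E_S=B_i(u_S)\lambda_i^S,\qquad\text{where }\ B_i(u)\bydef\int u\,\nabla Z_i\in\R^{m\times m},
\end{equation}
and $u_S$ is a localized solution whenever $p$ is a critical point of $E_S$.
\end{lemma}
\begin{proof}
The difference $w=u_S-\sum U_i$ must solve \eqref{eq:lin} with
\[
V=\sum f'(U_i),\qquad h=f\Big(\sum U_i+w\Big)-\sum f(U_i)-Vw,\qquad\eta_i=-\sum_{j\ne i}\int U_jZ_i .
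\]
By Lemma \ref{lem:lin} with $\psi=0$, this defines a contraction on a small ball of $C_0$, and its fixed point tends to $0$ as $d(p)\to\infty$. The first paragraph of Appendix \ref{app:tail} shows that $u_S$ decays exponentially, so $u_S\in H^4$. The linearization of \eqref{eq:proj} in $H^4$ is Fredholm of index zero, and it is injective by Lemma \ref{lem:lin}. Smoothness follows from the implicit function theorem, and the invariance of $E_S$ follows from uniqueness.

We have $\partial_pE_S=\sum_j\lambda_j^S\cdot\int Z_j\,\partial_pu_S$, and differentiating the constraints gives \eqref{eq:grad}. For $i\in S$, the matrix $B_i(u_S)$ is close to $B_i(U_i)=-I_d$. Thus all multipliers vanish at a critical point.
\end{proof}

\subsection{The cluster expansion}
Set $u_\emptyset=0$, $E_\emptyset=0$, and $\lambda_i^S=0$ for $i\notin S$, so that \eqref{eq:grad} holds for all $i$. The relations
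\begin{equation}\label{eq:mob}
u_S=\sum_{T\subset S}v_T,\qquad\lambda_i^S=\sum_{T\subset S}\zeta_i^T,\qquad E_S=\sum_{T\subset S}W_T\qquad\text{for all }S
\end{equation}
determine $v_T$, $\zeta_i^T$ and $W_T$ uniquely. For instance, $v_S=\sum_{T\subset S}(-1)^{|S\setminus T|}u_T$. Observe that $\zeta_i^T=0$ for $i\notin T$, and that $W_T$ only depends on $\{p_i\}_{i\in T}$ up to isometry.

For a finite subset of $\R^m$, let $\tau$ denote half the length of the shortest closed polygon through all of its points. We write $\tau(S)$ for the set $\{p_i\}_{i\in S}$, and $\tau(S,x)$ for the same set with $x$ added. The triangle inequality gives the following properties.
\begin{itemize}
\item $\tau$ is nondecreasing under inclusion, and subadditive on sets which share a point.
\item The function $x\mapsto\tau(S,x)$ is $1$-Lipschitz.
\item For two points, $\tau$ is their distance. For three or more points, no three of which are collinear, $\tau$ is strictly larger than the diameter.
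\end{itemize}

\begin{lemma}\label{lem:cluster}
If $d(p)$ is large, then for every nonempty $S$,
\[
|v_S(x)|\le Ce^{-\theta\tau(S,x)},\qquad|\zeta_i^S|+|\nabla_pW_S|\le Ce^{-\theta\tau(S)} .
\]
Moreover, $\|u_S-\sum_{i\in S}U_i\|_{H^4}\to0$ as $d(p)\to\infty$.
\end{lemma}
\begin{proof}
We bound $v_S$ and $\zeta^S$ by induction on $|S|$. If $S=\{i\}$, then $v_S=U_i$ and $\zeta^S_i=0$. Let $|S|\ge2$ and write $f(u)=\sum_nc_nu^n$. Inserting \eqref{eq:mob} in \eqref{eq:proj} and using the uniqueness of such expansions, we obtain
\[
\LL v_S=\sum_nc_n\sum_{T_1\cup\dots\cup T_n=S}v_{T_1}\cdots v_{T_n}+\sum_{i\in S}\zeta_i^S\cdot Z_i .
\]
The products in which some $T_j$ equals $S$ add up to
\[
f(u_S)-f(u_S-v_S)=Vv_S,\qquad V\bydef\int_0^1f'(u_S-tv_S)\,dt .
\]
Since $u_T=\sum_{i\in T}U_i+o(1)$ for every $T$ and $|S|\ge2$, we have $\|v_S\|_\infty\to0$ as $d(p)\to\infty$. Hence $V$ satisfies the hypothesis of Lemma \ref{lem:lin}.

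Let $h$ be the sum of the remaining products. They only involve proper subsets of $S$, and $\sum_j\tau(T_j,x)\ge\tau(S,x)$ because all these sets contain $x$. By induction, $|h(x)|\le Ce^{-\theta\tau(S,x)}$. Next, for $i\in S$, every $u_T$ with $i\in T$ is orthogonal to $Z_i$. As $Z$ has compact support,
\[
\Big|\int v_SZ_i\Big|=\Big|\int v_{S\setminus\{i\}}Z_i\Big|\le Ce^{-\theta\tau(S)} .
\]
Lemma \ref{lem:lin} with $\psi=\tau(S,\cdot)$ closes the induction.

Expanding \eqref{eq:grad} in the same way gives $\nabla_{p_i}W_S=\sum_{T\cup T'=S}B_i(v_T)\zeta_i^{T'}$. Only the terms with $i\in T'$ contribute. Each is bounded by $Ce^{-\theta\tau(T\cup\{i\})-\theta\tau(T')}\le Ce^{-\theta\tau(S)}$.

Finally, if $|T|\ge2$ and $i\in T$, then $\tau(T,x)\ge\frac12(d(p)+|x-p_i|)$. Thus $v_T\to0$ in $L^2$, and in $H^4$ by its equation.
\end{proof}

\begin{lemma}\label{lem:pair}
We have $W_{\{i,j\}}=W(|p_i-p_j|)$, where
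\[
W'(r)=r^{-\frac{m-1}2}e^{-ar}\big(A\sin(br-\varphi)+o(1)\big)\qquad\text{as }r\to\infty .
\]
\end{lemma}
\begin{proof}
Let $S=\{1,2\}$, $r=|p_1-p_2|$ and $y=U_2+v_S$. By Lemma \ref{lem:cluster}, $|y|\le Ce^{-\theta|x-p_2|}$ and $|v_S|+|\lambda_i^S|\le Ce^{-\theta r}$. Since $f$ is a polynomial vanishing to second order,
\[
\LL u_S-f(u_S)=(\LL-f'(U_1))y-f(U_2)+O\big(|U_1|y^2+e^{-\theta|x-p_2|}|v_S|\big).
\]
We multiply by $\nabla U_1$ and integrate. The first term on the right disappears, and we find
\[
\lambda_1^S=-\int f(U_2)\nabla U_1+O(e^{-3\theta r/2})=\nabla_{p_1}J(|p_1-p_2|)+O(e^{-3\theta r/2}).
\]
As $B_1(u_S)=-I_d+O(e^{-\theta r})$, formula \eqref{eq:grad} gives $W'=-J'+O(e^{-3\theta r/2})$. We conclude with Lemma \ref{lem:tail}, since $3\theta/2>a$.
\end{proof}

\section{Equilibria with prescribed shape and symmetry}\label{sec:equil}
We now look for critical points of $E\bydef E_{\{1,\dots,N\}}$, and we write $u_p\bydef u_{\{1,\dots,N\}}$.

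\subsection{When \texorpdfstring{$\cG$}{G} is finite}
Let $\cG\subset O(m)$ be a finite group, possibly trivial, and let $n\ge m+1$. To $q\in(\R^m)^n$ we associate the configuration $p(q)=(gq_\alpha)$, whose $N=n|\cG|$ points are labeled by $(g,\alpha)\in\cG\times\{1,\dots,n\}$. We call $\alpha$ the type of the label. An \emph{edge} is an unordered pair of distinct labels. The group acts on edges, and all the edges of an orbit $e$ have the same length $r_e(q)$.

\begin{definition}[\bf Generic configuration]
We say that $q$ is \emph{generic} if
\begin{enumerate}[(i)]
\item no three points of $p(q)$ are collinear, and $q_1,\dots,q_{m+1}$ are affinely independent;
\item the lengths $r_e(q)$ of distinct orbits are distinct;
\item each subfamily of the differentials $d(r_e^2)$ attains its maximal rank at $q$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:generic}
Almost every $q$ is generic. If $q$ is generic, every permutation of the labels which preserves the distances in $p(q)$ is induced by an element of $\cG$.
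\end{lemma}
\begin{proof}
Each condition fails on an algebraic set, and we must check that these sets are proper. This is clear for (iii) and for affine independence. Three labels of the same type generically give distinct points of a sphere, which are not collinear. In any other triple, some type appears only once, and the corresponding point can be moved freely.

For (ii), note that $r_e^2$ has the form $|q_\alpha-gq_\beta|^2$. If $\alpha\ne\beta$, this polynomial determines $g$. If $\alpha=\beta$, it determines $g+g^{-1}$, which determines $\{g,g^{-1}\}$ in dimension $m\le3$. In both cases it determines the orbit $e$.

A permutation which preserves distances extends to an isometry $\gamma$ of $\R^m$, and by (ii) it maps each edge into its own orbit. Every label is joined to labels of two other types, so types are preserved. After composing with an element of $\cG$, we may assume that $\gamma q_1=q_1$. For $\beta\ne1$, the edge $\{q_1,q_\beta\}$ is the only one in its orbit which contains $q_1$. Hence $\gamma q_\beta=q_\beta$, and $\gamma$ is the identity by (i).
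\end{proof}

\begin{lemma}\label{lem:finite}
Let $q^0$ be generic. For every large $L$, there exist a configuration $p^L$ and a localized solution $u_L$ such that $\Sym(u_L)=\cG$ and, as $L\to\infty$,
\[
p^L=Lp(q^0)+O(1),\qquad\Big\|u_L-\sum_iU(\cdot-p^L_i)\Big\|_{H^4}\to0 .
\]
If $U$ has index zero, then $u_L$ is a local minimizer of $\mathcal E$ among $\cG$-invariant functions.
\end{lemma}
\begin{proof}
\emph{Step 1: coordinates.} Order the orbits by increasing length $r_e^0\bydef r_e(q^0)$. Let $\mathcal B$ be the set of orbits $e$ such that, at $q^0$, the differential $dr_e$ is not a linear combination of the $dr_{e'}$ with $e'<e$. The functions $y_e\bydef r_e$, $e\in\mathcal B$, have independent differentials. We complete them to coordinates $(y,z)$ on a box around $q^0=(y^0,z^0)$. By (iii), after shrinking the box, each $dr_{e'}$ is everywhere a combination of the $dy_e$ with $e\le e'$. Therefore
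\begin{equation}\label{eq:triang}
\partial_zr_{e'}=0\ \text{ for all }e',\qquad\partial_{y_e}r_{e'}=0\ \text{ for }e'<e .
\end{equation}
Configurations with the same mutual distances are congruent. So $W_S$ is constant along any path on which the distances inside $S$ are constant. In particular $\mathcal W_L(y)\bydef E(Lp(y,z))$ does not depend on $z$, and we take $z=z^0$.

\emph{Step 2: the dominant force.} Fix $e\in\mathcal B$ and write $\tau^0$ for $\tau$ at $p(q^0)$. By \eqref{eq:triang}, a set $S$ whose diameter in $p(q^0)$ is less than $r_e^0$ contributes nothing to $\partial_{y_e}\mathcal W_L$. By (i) and (ii), any other set either is an edge of the orbit $e$, or satisfies $\tau^0(S)>r_e^0$. We choose $\theta$ so close to $a$ that $\theta\tau^0(S)>ar_e^0$ for all the finitely many pairs $(S,e)$ of this last kind. For $y=y^0+O(1/L)$, Lemma \ref{lem:cluster} then gives $c>0$ such that
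\begin{equation}\label{eq:force}
L^{-1}\partial_{y_e}\mathcal W_L(y)=|e|\,W'(Ly_e)+O\big(e^{-(ar_e^0+c)L}\big),
\end{equation}
where $|e|$ is the number of edges in the orbit.

\emph{Step 3: a critical point.} Choose $y_e^-\in[r_e^0,r_e^0+\frac{2\pi}{bL}]$ with $\sin(bLy_e^--\varphi)=-1$, and set $y_e^+=y_e^-+\frac\pi{bL}$. Consider the box $\prod_{e\in\mathcal B}[y_e^-,y_e^+]$. By \eqref{eq:force} and Lemma \ref{lem:pair}, for large $L$ the derivative $\partial_{y_e}\mathcal W_L$ is negative on the face $y_e=y_e^-$ and positive on the face $y_e=y_e^+$. The minimum of $\mathcal W_L$ over the box is therefore attained at an interior point.

The corresponding configuration $p^L$ is a local minimizer of $E$ on the linear space of configurations $p(q)$. This space is the fixed space of an orthogonal action of $\cG$ which preserves $E$, so it contains $\nabla E(p^L)$. Hence $\nabla E(p^L)=0$. By Lemmas \ref{lem:red} and \ref{lem:cluster}, $u_L\bydef u_{p^L}$ is a $\cG$-invariant localized solution with the stated asymptotics.

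\emph{Step 4: the symmetry group.} The set $\Omega(u_L)$ stays within a bounded Hausdorff distance of $Lp(q^0)$. Each $\gamma\in\Sym(u_L)$ therefore induces a permutation of the labels, and this defines a homomorphism. The permutation preserves the distances of $p(q^0)$ up to $O(1/L)$, hence exactly when $L$ is large. By Lemma \ref{lem:generic}, it comes from $\cG$.

It remains to show that the kernel of the homomorphism is trivial. Its elements move $Lq_1^0,\dots,Lq^0_{m+1}$ by $O(1)$, so their linear parts form a subgroup of $O(m)$ within $O(1/L)$ of the identity. Such a subgroup is trivial. The kernel thus consists of translations, and a nonzero function in $C_0$ is invariant under no nontrivial translation.

\emph{Step 5: minimality.} Let $U$ have index zero, and write $\|v\|_\LL^2=\int v\LL v$. We claim that there is $c>0$ such that, for large $d(p)$,
\begin{equation}\label{eq:coerc}
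\|v\|_\LL^2-\int f'(u_p)v^2\ge c\|v\|_\LL^2\qquad\text{whenever }\int vZ_i=0\text{ for all }i .
\end{equation}
Otherwise, there is a sequence with $d(p)\to\infty$, $\|v\|_\LL=1$ and $\liminf\int f'(u_p)v^2\ge1$. The weak limits $w_i$ of $v(p_i+\cdot)$ satisfy $\int w_iZ=0$ and
\[
\sum_i\|w_i\|_\LL^2\le1\le\sum_i\int f'(U)w_i^2 .
\]
This is impossible, because $\int f'(U)w^2<\|w\|^2_\LL$ for every nonzero $w$ orthogonal to $Z$.

Now let $u$ be $\cG$-invariant and close to $u_L$ in $H^2$. Since the matrices $B_i(u_L)$ are invertible, there is a unique $p$ near $p^L$ with $\int uZ_i=0$ for all $i$. By uniqueness, it has the form $p(q)$. The function $v=u-u_p$ is small and orthogonal to all $Z_i$, so $\mathcal E'(u_p)v=0$ by \eqref{eq:proj}. Taylor's formula and \eqref{eq:coerc} give $\mathcal E(u)\ge E(p)\ge E(p^L)$.
\end{proof}

\subsection{When \texorpdfstring{$\cG$}{G} is infinite}
For $m=3$, let $C_{\infty v}$ be the subgroup of $O(3)$ which fixes the vertical axis pointwise, and let $D_{\infty h}$ be the subgroup which preserves this axis.

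\begin{lemma}\label{lem:list}
Let $u\in C_0$ be nonzero. Up to conjugacy, $\Sym(u)$ is a finite subgroup of $O(m)$, or $O(m)$, or, if $m=3$, one of $C_{\infty v}$ and $D_{\infty h}$.
\end{lemma}
\begin{proof}
The group is closed, and it fixes the center of the smallest ball containing $\Omega(u)$. If it is infinite, its identity component is $SO(m)$ or, for $m=3$, the group of rotations about an axis. In the first case $u$ is radial. In the second, $u$ is invariant under $C_{\infty v}$, and $\Sym(u)$ lies in the normalizer $D_{\infty h}$, in which $C_{\infty v}$ has index two.
\end{proof}

\begin{lemma}\label{lem:axial}
If $m=3$, both $D_{\infty h}$ and $C_{\infty v}$ are symmetry groups of localized solutions.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:pair}, $W'$ has arbitrarily large zeros. They give non-radial solutions with two spots which are invariant under $D_{\infty h}$, and Lemma \ref{lem:list} applies.

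Next, place three spots on the axis, with gaps $y_1=L+O(1)$ and $y_2=2L+O(1)$. By Lemma \ref{lem:cluster}, $\partial_{y_j}E=W'(y_j)+O(e^{-3\theta L})$, and $3\theta>2a$. Step 3 above gives a $C_{\infty v}$-invariant solution. A larger symmetry group would contain a reflection reversing the axis, which the unequal gaps exclude.
\end{proof}

\section{Three regimes with a nondegenerate spot}\label{sec:spots}

\subsection{When \texorpdfstring{$\nu_2\le0$}{nu2 is nonpositive}}
We embed SH in the family
\begin{equation}\label{eq:family}
l(D)u=u^2+\gamma u^3,\qquad l(\xi)=1+\alpha|\xi|^2+\eta|\xi|^4 .
\end{equation}
Let $\mathcal K$ be a compact set of triples $(\alpha,\eta,\gamma)$ on which
\[
\eta\ge0,\qquad0\le\gamma\le C\eta,\qquad l(\xi)\ge c(1+|\xi|^2+\eta|\xi|^4)
\]
for some $c,C>0$. We work in the algebra $X\bydef H^{7/4}(\R^m)$. The operator $l(D)^{-1}:L^2\to X$ is norm continuous on $\mathcal K$.

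A real radial function in $X$ can be written as $u(x)=\int e^{ix\cdot\xi}\phi(\xi)\,d\xi$, with $\phi\in L^1\cap L^2$ real and radial. Equation \eqref{eq:family} becomes
\begin{equation}\label{eq:fourier}
l\phi=\phi*\phi+\gamma\,\phi*\phi*\phi .
\end{equation}
We call a radial solution \emph{Fourier positive} if $\phi\ge0$ and $\phi\ne0$. In this case $\phi$ is continuous, and the open set $\{\phi>0\}$ is symmetric and closed under addition. Hence $\phi>0$ everywhere.

\begin{lemma}\label{lem:compact}
The Fourier positive solutions form a compact and relatively open subset of the set of radial solutions in $\mathcal K\times X$.
\end{lemma}
\begin{proof}
\emph{Bounds.} Let $M=\int\phi=u(0)$. Integrating \eqref{eq:fourier} gives $\int l\phi=M^2+\gamma M^3$, so $M$ is bounded away from zero. Tile $\R^m$ by unit cubes $Q$ and set $\phi(Q)=\int_Q\phi$. Since $\phi$ is even,
\[
\sum_Q\phi(Q)^2\le\int_{|\xi|\le2}\phi*\phi\le C\int_{|\xi|\le2}\phi\le C\Big(\sum_Q\phi(Q)^2\Big)^{1/2}.
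\]
Thus $\sum\phi(Q)^2\le C$. If $C_1$ is large, then $l\ge2(M+\gamma M^2)$ for $|\xi|^2\ge C_1M$. At least half of the mass therefore lies in a ball which meets at most $C(1+M)^{m/2}$ cubes. The Cauchy-Schwarz inequality yields $M^2\le C(1+M)^{m/2}$. So $M$ is bounded, and so is $\int|\xi|^2\phi$.

\emph{No concentration at the origin.} Given a sequence of Fourier positive solutions, we may assume that the parameters converge and that $\phi_n\,d\xi$ converges narrowly to a measure $A_0\delta_0+\lambda$ solving \eqref{eq:fourier}. Here $\lambda\ge0$ is radial and has no atom. Suppose that $A_0>0$. The atomic part of the equation gives $A_0+\gamma A_0^2=1$, and the rest gives
\[
(l-2A_0-3\gamma A_0^2)\lambda\ge\lambda*\lambda .
\]
The left side is nonpositive near the origin. If $\lambda\neq0$, the right side charges every neighborhood of the origin. Hence $\lambda=0$, and it follows that
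\[
\|u_n-u_n^2-\gamma_nu_n^3\|_\infty\le\int|l_n^{-1}-1|\,(\phi_n*\phi_n+\gamma_n\phi_n*\phi_n*\phi_n)\to0 .
\]
But $u_n(0)\to A_0$ and $u_n\in C_0$, so $u_n$ takes the value $A_0/2$. At that value, $u-u^2-\gamma u^3\ge A_0/4$. This contradiction shows that $A_0=0$.

\emph{Compactness.} Spherical means of plane waves decay, so
\[
|u_n(x)|\le\int_{|\xi|\le\delta}\phi_n+C(\delta|x|)^{-1/2}\qquad\text{for all }\delta>0 .
\]
Thus the $u_n$ tend to zero at infinity uniformly in $n$, and they converge uniformly. Splitting space into a large ball and its complement, we get $\|u_n\|_X\le C\|u_n^2\|_2\le C'+\frac12\|u_n\|_X$. Consequently $u_n^2+\gamma_nu_n^3$ converges in $L^2$, and $u_n$ converges in $X$. The limit is Fourier positive, since $M$ is bounded away from zero.

\emph{Openness.} Let radial solutions $u_n$ converge to a Fourier positive one. By \eqref{eq:fourier}, $\phi_n\to\phi>0$ pointwise. The right side of \eqref{eq:fourier} is at least $-(2|\phi_n|+3\gamma_n|\phi_n|*|\phi_n|)*\phi_n^-\ge-C\|\phi_n^-\|_2$, where $\phi_n^-$ is the negative part. Therefore
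\[
\|\phi_n^-\|_2\le C\big\|(1+|\xi|^2)^{-1}\mathbf 1_{\{\phi_n<0\}}\big\|_2\,\|\phi_n^-\|_2 .
\]
The middle factor tends to zero by dominated convergence, so $\phi_n^-=0$ for large $n$.
\end{proof}

Given a radial $u\in X$, we define on the whole of $X$ the operator
\begin{equation}\label{eq:A}
\mathbb A(u)v\bydef v-l(D)^{-1}\Big((2u+3\gamma u^2)v-\sum_{i=1}^m\partial_iu\int v\,\partial_iu\Big).
\end{equation}
It is a compact perturbation of the identity. At a nonzero solution, testing with $\partial_iu$ shows that its kernel consists of the solutions of the linearized equation which are orthogonal to all $\partial_iu$. So $\mathbb A(u)$ is invertible exactly when $u$ is nondegenerate.

We will use two classical results. First, $-\Delta u+u=u^2$ has a unique positive radial solution in $H^1(\R^m)$, and it is nondegenerate \cite{Kwong,CGNT}. Second, a germ of real analytic set of dimension at most one is a finite union of half-branches, and their number is even \cite{Sullivan}.

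\begin{lemma}\label{lem:parity}
Fix $\kappa\ge0$. For all $s$ outside a locally finite subset of $(-2,\infty)$, equation \eqref{eq:family} with $(\alpha,\eta,\gamma)=(s,1,\frac\kappa{1+s^2})$ has a nondegenerate Fourier positive solution.
\end{lemma}
\begin{proof}
Let $n(s)$ be the number of such solutions. We first show that $n(s)=1$ for large $s$. A dilation changes the parameters into $(1,s^{-2},\frac\kappa{1+s^2})$, which tend to $(1,0,0)$ within an admissible set $\mathcal K$. At the limit, every nonzero solution is positive, so there is exactly one nonzero radial solution. It is Fourier positive. Indeed, $\int u^3$ attains its maximum on the unit sphere of radial $H^1$ by compact embedding, replacing $\phi$ by $|\phi|$ gives another maximizer, and a positive multiple of it solves the equation. Lemma \ref{lem:compact}, the implicit function theorem and the continuity of $\mathbb A$ now give $n(s)=1$ for large $s$.

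Next, fix $s_0>-2$ and a Fourier positive solution $u_0$ at $s_0$. By a Lyapunov-Schmidt reduction, the nearby radial solutions are $u(s,y)$ with $h(s,y)=0$. Here $y\in\R^d$, and both $u$ and $h:\R\times\R^d\to\R^d$ are analytic near $(s_0,0)$. All these solutions are Fourier positive by Lemma \ref{lem:compact}. A Schur complement provides a scalar analytic function $\Delta_1(s,y)$ which vanishes exactly where $\mathbb A(u(s,y))$ is not invertible. Set $\Delta_2=\Delta_1\det\partial_yh$. A nondegenerate solution has no radial kernel, so the nondegenerate solutions are given by $h=0$, $\Delta_2\ne0$.

Consider the complex germ $\{h=0\}$ at $(s_0,0)$. It is a smooth curve wherever $\Delta_2\ne0$. Hence its irreducible components on which $\Delta_2$ does not vanish identically are curves, and on them $\Delta_2$ vanishes at most at $(s_0,0)$. Their real points form a real analytic germ of dimension at most one. Away from $(s_0,0)$, this germ is the set of nondegenerate solutions. It has an even number of half-branches. On each of them $s$ is a local coordinate, so each is a graph over an interval on one side of $s_0$.

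By Lemma \ref{lem:compact}, finitely many such neighborhoods contain all Fourier positive solutions with $s$ near $s_0$. Thus $n(s)$ is finite and constant on each side of $s_0$, and the two values have the same parity. This parity is a locally constant function of $s_0$, and it is odd for large $s_0$. So $n(s)$ is odd outside a locally finite set.
\end{proof}

\begin{lemma}\label{lem:focusing}
Let $\nu_3=0$. Assumption \ref{ass} holds for almost every $(\mu,\nu_1,\nu_2)$ with $\nu_2\le0$. If $\nu_2=0$ and $\nu_1\ne0$, it holds for all $\mu$ outside a locally finite set $\mathcal D\subset(0,\infty)$, with a spot $U$ such that $-\nu_1U$ has a positive Fourier transform.
\end{lemma}
\begin{proof}
The substitution $U(x)=-\frac{1+\mu}{\nu_1}u((1+\mu)^{1/4}x)$ turns \eqref{eq:stat} into the equation of Lemma \ref{lem:parity}, with $s=-2/\sqrt{1+\mu}$ and $\kappa=-(5+\mu)\nu_2/\nu_1^2$. The set where Assumption \ref{ass} holds is open, hence measurable, and Fubini's theorem applies.
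\end{proof}

\subsection{When \texorpdfstring{$m=2$ and $\mu$}{m=2 and mu} is small}
\begin{lemma}\label{lem:planar}
Let $m=2$ and $\nu_3=0$. There exist $\mu_0,c_0>0$ such that, for each $\mu\in(0,\mu_0)\setminus\mathcal D$, Assumption \ref{ass} holds for all but finitely many values of $\nu_2/\nu_1^2$ in the range $|\nu_2|\sqrt\mu\,|\log\mu|\le c_0\nu_1^2$.
\end{lemma}
\begin{proof}
See Appendix \ref{app:planar}, where we continue the spot of Lemma \ref{lem:focusing} in $\nu_2$.
\end{proof}

\subsection{When \texorpdfstring{$m=3$ and $\mu$}{m=3 and mu} is small}
We equip $H^2(\R^3)$ with the inner product $\frac1{4\pi\eps}\int u\LL v$, and we define on $(0,\infty)$
\begin{equation}\label{eq:omega}
\omega_\eps(\rho)\bydef\frac\eps{(1-\rho^2)^2+\eps^2},\qquad d\Lambda_\eps\bydef\frac2\pi\rho^2\omega_\eps(\rho)\,d\rho .
\end{equation}
Both $\Lambda_\eps$ and $\rho^{-2}\Lambda_\eps$ converge narrowly to the Dirac mass at $1$ as $\eps\to0$. Let $j_\ell$ be the spherical Bessel functions and $P_\ell$ the Legendre polynomials. For a real spherical harmonic $Y$ of degree $\ell$ and mean square one, set
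\[
(\mathcal S_Yg)(x)\bydef Y(x/|x|)\int j_\ell(\rho|x|)g(\rho)\,d\Lambda_\eps(\rho).
\]
We write $\mathcal S$ when $Y=1$. Plancherel's identity takes the form
\begin{equation}\label{eq:planch}
\int_0^\infty\Big(\int_0^\infty j_\ell(\rho r)\phi(\rho)\rho^2d\rho\Big)^2r^2dr=\frac\pi2\int_0^\infty\phi(\rho)^2\rho^2d\rho .
\end{equation}
It shows that $\mathcal S_Y$ is an isometry from $L^2(\Lambda_\eps)$ onto the functions in $H^2$ with angular part $Y$. We also recall Bernstein's inequality \cite[Theorem 7.3.3]{Szego}:
\begin{equation}\label{eq:bern}
|P_\ell(\cos\vartheta)|\le\sqrt{2/(\pi\ell\sin\vartheta)}\qquad\text{for }\ell\ge1\text{ and }0<\vartheta<\pi .
\end{equation}
The next lemma says that the nonlinear terms have rank one in the limit, uniformly in $\ell$. Let $M(g)\bydef\int g\,d\Lambda_\eps$.

\begin{lemma}\label{lem:kernel}
For $n\ge2$, there exist numbers $\kappa_n^\ell$ such that, as $\eps\to0$,
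\[
\frac1{4\pi}\int_{\R^3}\mathcal S_Yg\ \mathcal S_Yg'\prod_{i=1}^{n-1}\mathcal Sg_i\,dx=\kappa_n^\ell\,M(g)M(g')\prod_{i=1}^{n-1}M(g_i)+o(1),
\]
uniformly in $\ell$ and in $g,g',g_i$ in the unit ball of $L^2(\Lambda_\eps)$. Moreover,
\[
\kappa_2^\ell=\frac\pi4P_\ell(\tfrac12),\qquad\kappa_3^\ell=\frac\pi{4(2\ell+1)},\qquad\kappa_5^\ell\ge0,\qquad\kappa_5^0>0 .
\]
\end{lemma}
\begin{proof}
Let $\mathbf E$ denote the average over independent uniform unit vectors $\mathbf n_i$, and let $q=|\sum_i\rho_i\mathbf n_i|$. Averaging plane waves gives $\prod_ij_0(\rho_ir)=\mathbf E\,j_0(qr)$. The addition theorem for $j_0$ gives
\[
j_\ell(\rho r)j_\ell(\rho'r)=\frac1{2\rho\rho'}\int_{|\rho-\rho'|}^{\rho+\rho'}j_0(qr)P_\ell(z)\,q\,dq,\qquad z\bydef\frac{\rho^2+\rho'^2-q^2}{2\rho\rho'} .
\]
By the polarized form of \eqref{eq:planch} with $\ell=0$, the multilinear form in the statement has the following kernel with respect to $\Lambda_\eps^{\otimes(n+1)}$:
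\[
K_n^\ell(\rho,\rho',\rho_1,\dots,\rho_{n-1})=\frac\pi{4\rho\rho'}\,\mathbf E\big[q^{-1}P_\ell(z)\mathbf 1_{|z|<1}\big].
\]
Set $\kappa_n^\ell=K_n^\ell(1,\dots,1)$. Newton's theorem gives $\mathbf E\,q^{-1}\le1/\rho_1$, so $|K_n^\ell|\le\pi/(4\rho\rho'\rho_1)$.

The family $(K_n^\ell)_\ell$ is equicontinuous at $(1,\dots,1)$. Indeed, $q\notin\{0,2\}$ almost surely at that point. The $P_\ell$ are equicontinuous on compact subsets of $(-1,1)$, since they tend to zero uniformly there by \eqref{eq:bern}. Finally, $\mathbf E\,q^{-3/2}$ is bounded near that point, so Vitali's theorem applies. Together with the convergence of $\Lambda_\eps$ and $\rho^{-2}\Lambda_\eps$, this shows that $K_n^\ell-\kappa_n^\ell\to0$ in $L^2(\Lambda_\eps^{\otimes(n+1)})$, uniformly in $\ell$. This proves the expansion.

We now evaluate at $(1,\dots,1)$. For $n=2$, we have $q=1$ and $z=\frac12$. For $n=3$, the variable $q$ has density $q/2$ on $[0,2]$, and the generating function of the $P_\ell$ gives
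\[
\kappa_3^\ell=\frac\pi8\int_{-1}^1\frac{P_\ell(z)}{\sqrt{2-2z}}\,dz=\frac\pi{4(2\ell+1)} .
\]
For $n=5$, the integral in the statement is nonnegative when $g=g'=g_i=1$, so $\kappa_5^\ell\ge0$. The formula for the kernel shows that $\kappa_5^0>0$.
\end{proof}

For parameters $t$ and $s$, we consider
\begin{equation}\label{eq:scaled}
\LL u=\eps\,\mathfrak f(u),\qquad\mathfrak f(u)\bydef cu^2-\frac{4t}\pi u^3-\frac s{\kappa_5^0}u^5,\qquad u(0)=1,
\end{equation}
where $c$ is an unknown. Let $\Pi$ be the orthogonal projection onto the constants in $L^2(\Lambda_\eps)$.

\begin{lemma}\label{lem:spectrum}
For $(t,s)$ in a bounded set and $\eps$ small, \eqref{eq:scaled} has a radial solution $(u,c)$ which is analytic in $(t,s)$. As $\eps\to0$, we have $c\to\frac4\pi(1+t+s)$, and $u\to\sin|x|/|x|$ uniformly. The compact self-adjoint operator $\mathbb T\bydef\eps\LL^{-1}\mathfrak f'(u)$ satisfies $\mathbb T\mathcal S_Y=\mathcal S_YT_\ell$, where
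\begin{equation}\label{eq:sigma}
\sup_\ell\|T_\ell-\sigma_\ell\Pi\|\to0,\qquad\sigma_\ell\bydef2(1+t+s)P_\ell(\tfrac12)-\frac{3t}{2\ell+1}-5s\frac{\kappa_5^\ell}{\kappa_5^0}.
\end{equation}
These limits are uniform in $(t,s)$, and they also hold for the derivatives in $(t,s)$.
\end{lemma}
\begin{proof}
Write $u=\mathcal Sg$, so that $u(0)=M(g)$, and let $g_0$ be the constant with $M(g_0)=1$. By Lemma \ref{lem:kernel} with $\ell=0$, problem \eqref{eq:scaled} differs by $o(1)$, in $C^1$ on bounded sets, from
\[
g=\Big(\frac\pi4cM(g)^2-tM(g)^3-sM(g)^5\Big)g_0,\qquad M(g)=1 .
\]
This system has the solution $(g_0,\frac4\pi(1+t+s))$. Its derivative there is
\[
(\dot g,\dot c)\mapsto\Big(\dot g-\sigma_0M(\dot g)g_0-\frac\pi4\dot c\,g_0,\ M(\dot g)\Big),
\]
whose inverse is bounded uniformly in $\eps$. The Newton-Kantorovich theorem gives a solution at distance $o(1)$. We have $\|\mathcal S(g-g_0)\|_\infty\le C\|g-g_0\|$, and $\mathcal Sg_0=e^{-a|x|}\sin(b|x|)/(b|x|)$, which gives the limit of $u$. Lemma \ref{lem:kernel} then gives \eqref{eq:sigma}. The same argument applies to complex $(t,s)$ and gives holomorphic dependence, so Cauchy's estimates control the derivatives.
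\end{proof}

The kernel of the linearization is $\ker(I_d-\mathbb T)$, and the index is the number of eigenvalues of $\mathbb T$ above $1$. By \eqref{eq:sigma}, each $T_\ell$ has one eigenvalue $\sigma_\ell+o(1)$, and all the others are $o(1)$. In degree $\ell=1$, translations show that this eigenvalue equals $1$, so they account for the whole kernel in that degree. Hence the spot is nondegenerate for small $\eps$, provided that the $\sigma_\ell$ with $\ell\ne1$ stay away from $1$.

Note that $\sigma_0=2-t-3s$. The three-term recurrence gives the following values, rounded to three decimals.
\[
\begin{array}{c|cccccccccc}
\ell&2&3&4&5&6&7&8&9&10&11\\\hline
P_\ell(\frac12)&-.125&-.438&-.289&.090&.323&.223&-.074&-.268&-.188&.064
\end{array}
\]
Using \eqref{eq:bern} for $\ell\ge12$, we obtain
\begin{equation}\label{eq:legendre}
P_6(\tfrac12)=\tfrac{331}{1024}<\tfrac13,\qquad P_\ell(\tfrac12)<0.248\quad\text{for all }\ell\ge2,\ \ell\ne6 .
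\end{equation}

\begin{lemma}\label{lem:3d}
Let $m=3$ and $\nu_3=0$. There exists $\mu_0>0$ such that Assumption \ref{ass} holds, with a spot of index one, whenever $\mu<\mu_0$, $\nu_1\ne0$ and $6|\nu_2|\sqrt\mu\le\nu_1^2$.
\end{lemma}
\begin{proof}
Take $s=0$ and $|t|\le\frac12$. Then $\sigma_0\ge\frac32$. For $\ell\ge2$, the function $\sigma_\ell$ is affine in $t$, and \eqref{eq:legendre} gives $\sigma_\ell\le\frac{993}{1024}$ at both endpoints. So the spot of Lemma \ref{lem:spectrum} is nondegenerate of index one. The function $U=-\eps cu/\nu_1$ solves \eqref{eq:stat} when $\eps\nu_2/\nu_1^2=4t/(\pi c^2)$. The right side is continuous in $t$, and at $t=\mp\frac12$ it tends to $-\frac\pi2$ and $\frac\pi{18}$. It therefore takes every value in $[-\frac16,\frac16]$.
\end{proof}

\section{Proofs of existence of localized patterns}\label{sec:main}

\subsection{Patterns of arbitrary shape and symmetry}
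\begin{theorem}[\bf Every shape and every symmetry]\label{th:main}
Let $m\in\{2,3\}$ and $\nu_3=0$. There exist $\mu_0,c_0>0$ and an open set of parameters $(\mu,\nu_1,\nu_2)\in(0,\infty)\times\R^2$ which contains
\begin{enumerate}[(a)]
\item almost every point with $\nu_2\le0$;
\item if $m=2$, almost every point with $\mu<\mu_0$ and $|\nu_2|\sqrt\mu\,|\log\mu|\le c_0\nu_1^2$;
\item if $m=3$, every point with $\mu<\mu_0$, $\nu_1\ne0$ and $6|\nu_2|\sqrt\mu\le\nu_1^2$,
\end{enumerate}
and at each point of which \eqref{eq:stat} has a spot $U$ and the following statements hold.
\begin{enumerate}[(i)]
\item Let $N\ge m+1$. For almost every $(q_1,\dots,q_N)\in(\R^m)^N$ and every sufficiently large $L$, there is a localized solution $u_L$ such that, as $L\to\infty$,
\[
\Big\|u_L-\sum_{i=1}^NU(\cdot-p_i^L)\Big\|_{H^4}\to0,\qquad p_i^L=Lq_i+O(1).
\]
\item Let $\cG\subset O(m)$ be a finite group, let $K\subset\R^m$ be a nonempty $\cG$-invariant compact set, and let $\delta>0$. For every sufficiently large $L$, there is a localized solution $u$ with $\Sym(u)=\cG$ such that $L^{-1}\Omega(u)$ is within Hausdorff distance $\delta$ of $K$.
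\item A group is the symmetry group of a nonzero localized solution if and only if it is the symmetry group of a nonzero function in $C_0$. Up to conjugacy, these groups are $O(m)$, its finite subgroups, and, if $m=3$, the groups $C_{\infty v}$ and $D_{\infty h}$.
\end{enumerate}
More generally, (i)--(iii) hold for any $(\mu,\nu_1,\nu_2,\nu_3)$ satisfying Assumption \ref{ass}.
\end{theorem}
\begin{proof}
We take the open set on which Assumption \ref{ass} holds. It contains (a), (b) and (c) by Lemmas \ref{lem:focusing}, \ref{lem:planar} and \ref{lem:3d}. Statement (i) follows from Lemmas \ref{lem:generic} and \ref{lem:finite} with the trivial group.

For (ii), choose a $\delta/3$-dense family of $n\ge m+1$ points of $K$, allowing repetitions. Move each point by less than $\delta/3$ to obtain a generic $q^0$. Then $p(q^0)$ is within $2\delta/3$ of $K$. For the solution of Lemma \ref{lem:finite}, the set $L^{-1}\Omega(u_L)$ is within $O(1/L)$ of $p(q^0)$.

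Statement (iii) follows from (ii), from Lemmas \ref{lem:list} and \ref{lem:axial}, and from $\Sym(U)=O(m)$.
\end{proof}

\subsection{Stable patterns}
\begin{theorem}[\bf Stable patterns of every shape]\label{th:stable}
Let $m=3$. There is an open set of parameters with $\nu_1<0$, $\nu_2>0$ and $\nu_3>0$, containing points with every sufficiently small $\mu$, on which \eqref{eq:stat} has a nondegenerate spot of index zero. On this set, the solutions in Theorem \ref{th:main}(i) can be chosen stable, and those in (ii) can be chosen to minimize $\mathcal E$ locally among $\cG$-invariant functions. In particular, every nonempty compact subset of $\R^3$ is a Hausdorff limit of rescaled shapes of stable localized solutions.
\end{theorem}
\begin{proof}
Take $t,s>0$ with $t+s<\frac12$ and $t+3s>1$, for instance $t=0.05$ and $s=0.4$. Then $\sigma_0<1$. For $\ell\ge2$, \eqref{eq:legendre} and $\kappa_5^\ell\ge0$ give $\sigma_\ell\le\frac{993}{1024}$. For small $\eps$, the spot of Lemma \ref{lem:spectrum} is thus nondegenerate of index zero, and this property is open in the parameters. We conclude with the last assertion of Lemma \ref{lem:finite}.
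\end{proof}

\subsection{Polyhedral patterns bifurcating from the spot}
We use the Schoenflies notation. The groups $I_h$, $O_h$ and $T_d$ are the full symmetry groups of the icosahedron, the octahedron and the tetrahedron, and $I$ and $O$ are the rotation groups of the first two. For $\ell\ge2$, define
\[
x_\ell\bydef\frac{(2\ell+1)\big(1-2P_\ell(\frac12)\big)}{2(\ell-1)},\qquad\text{and}\qquad t_\ell\bydef\frac{x_\ell}{1-x_\ell}\quad\text{if }x_\ell<1 .
\]
The recurrence gives $P_{13}(\frac12)\approx0.1658$ and $P_{25}(\frac12)\approx0.1204$, and we find
\[
t_6=\tfrac{2353}{2767}\approx0.85,\qquad t_7=\tfrac{2835}{1261}\approx2.25,\qquad t_{13}\approx3.03,\qquad t_{25}\approx4.17 .
\]

\begin{theorem}[\bf Icosahedral symmetry breaking]\label{th:bif}
Let $m=3$, $\nu_2>0$ and $\nu_3=0$. For all sufficiently small $\mu$, there is an analytic branch of spots $(\nu_1(t),U_t)$, $0<t\le5$, such that, as $\mu\to0$,
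\[
\nu_1(t)=-\mu^{1/4}\sqrt{\frac{4\nu_2}{\pi t}}\,\big(1+t+o(1)\big),\qquad U_t=\mu^{1/4}\sqrt{\frac{4t}{\pi\nu_2}}\Big(\frac{\sin|x|}{|x|}+o(1)\Big).
\]
There are numbers $t_0^\mu\to1$ and $t_\ell^\mu\to t_\ell$, $\ell\in\{6,7,13,25\}$, with the following properties.
\begin{enumerate}[(i)]
\item The branch has a single fold, at $t_0^\mu$. The spot is nondegenerate of index $1$ for $t<t_6^\mu$, and nondegenerate of index $14$ for $t_6^\mu<t<t_0^\mu$. Its index is positive on the whole branch.
\item Let $(\ell,\cG)$ be one of $(6,I_h)$, $(6,O_h)$, $(7,T_d)$, $(13,O)$ and $(25,I)$. A curve of localized solutions, with $\nu_1$ as parameter, bifurcates from the branch at $t_\ell^\mu$. Near the bifurcation point, and except at that point, these solutions satisfy $\Sym(u)=\cG$.
\end{enumerate}
\end{theorem}
\begin{proof}
We apply Lemma \ref{lem:spectrum} with $s=0$ and set $U_t=A_tu$, where $A_t^2=4\eps t/(\pi\nu_2)$. This solves \eqref{eq:stat} with $\nu_1=-\eps c/A_t$, which gives the asymptotics. We have
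\[
\sigma_0-1=1-t,\qquad\sigma_\ell-1=\frac{2(\ell-1)}{2\ell+1}\big((1-x_\ell)t-x_\ell\big)\quad(\ell\ge2).
\]
Where $\sigma_\ell$ is near $1$, the top eigenvalue of $T_\ell$ is simple and $C^1$-close to $\sigma_\ell$. So, for each $\ell\in\{0,6,7,13,25\}$, it crosses $1$ exactly once, with nonzero speed, at a point $t_\ell^\mu$ with the stated limit.

The zeros of $\nu_1'$ are those of $2t\partial_tc-c$, which tends to $\frac4\pi(t-1)$ in $C^1$. There is thus a single fold. At the fold, $\partial_tU_t$ is a nonzero radial element of the kernel, so $t=t_0^\mu$. For $0\le t\le1.01$ and $\ell\notin\{0,1,6\}$, \eqref{eq:legendre} gives $\sigma_\ell<0.997$. There are $13$ harmonics of degree $6$, and $t_6^\mu<t_0^\mu$. This proves (i).

For (ii), we first check that no other degree crosses at $t_\ell$. Let $v_2$ be the $2$-adic valuation. In the expansion
\[
\sum_\ell P_\ell(\tfrac12)z^\ell=(1-z+z^2)^{-1/2}=\sum_n\frac{(2n-1)!!}{2^nn!}(z-z^2)^n,
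\]
the term $n=\ell$ has strictly the smallest valuation among those contributing to $z^\ell$. Therefore $v_2(P_\ell(\frac12))=-\ell-v_2(\ell!)$, and
\[
-v_2(x_\ell)=\ell+v_2(\ell!)+v_2(\ell-1).
\]
This integer is at least $53$ for $\ell\ge28$. Checking the smaller degrees, it equals $10$ only for $\ell=5,6$, it equals $12$ only for $\ell=7$, it equals $25$ only for $\ell=13,14$, and it equals $50$ only for $\ell=25$. Moreover $x_5=\frac{1155}{1024}>1$, and $x_{14}>1$ because $P_{14}(\frac12)\approx-0.057$ is negative. Hence $\sigma_{\ell'}(t_\ell)\ne1$ for all $\ell'\notin\{1,\ell\}$. Since $\sigma_{\ell'}\to0$ as $\ell'\to\infty$, these numbers stay away from $1$.

The dimension of the space of $\cG$-invariant harmonics of degree $\ell$ is the coefficient of $z^\ell$ in the following series (see \cite[Chapter XIII]{GSS} for these dimensions).
\[
\begin{array}{ccccc}
I_h&O_h&T_d&O&I\\[2pt]
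\frac1{(1-z^6)(1-z^{10})}&\frac1{(1-z^4)(1-z^6)}&\frac1{(1-z^3)(1-z^4)}&\frac{1+z^9}{(1-z^4)(1-z^6)}&\frac{1+z^{15}}{(1-z^6)(1-z^{10})}
\end{array}
\]
It equals $0$ in degree one, and $1$ for each pair $(\ell,\cG)$ in the statement. On $\cG$-invariant functions, the linearization along the branch therefore has a simple eigenvalue which crosses zero at $t_\ell^\mu$ with nonzero speed. The Crandall-Rabinowitz theorem \cite{CR} provides a curve of $\cG$-invariant solutions
\[
u=U_{t(\varsigma)}+\varsigma\big(w+o(1)\big),\qquad\varsigma\to0,
\]
where $w\ne0$ has an angular part of degree $\ell$.

For small $\varsigma\ne0$, the function $u$ is not radial, and it is not even if $\ell$ is odd. The group $\cG$ acts irreducibly on $\R^3$, so Lemma \ref{lem:list} shows that $\Sym(u)$ is a finite subgroup of $O(3)$. The groups $I_h$ and $O_h$ are maximal among finite subgroups. The only finite subgroups strictly containing $T_d$, $O$ or $I$ are $O_h$ and $I_h$, and they contain $-I_d$. Hence $\Sym(u)=\cG$.
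\end{proof}

\section{Conclusion}
We have shown that a single nondegenerate spot forces SH to have localized solutions of every large-scale shape and every possible symmetry, and we have produced such a spot on large sets of parameters. In three dimensions, we have also located the first symmetry breaking bifurcation of the spot and obtained polyhedral patterns with a single core.

Several questions remain. The solutions of Theorem \ref{th:main} consist of well separated spots, so they differ from the densely packed patches of \cite{BC,XWX} and say nothing about snaking. For $\nu_2>0$, we have not verified Assumption \ref{ass} at the parameter values used in \cite{BC}. One rigorous computation, of the kind developed in \cite{Cadiot}, could settle this and would then give all symmetry groups at once. Finally, Theorem \ref{th:bif}(i) explains the quintic term in Theorem \ref{th:stable}. Without it, the small spherical spot becomes unstable in degree six just before the fold can stabilize it. It would be interesting to know whether the icosahedral branch becomes stable further away.

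\appendix
\section{The tail of a spot}\label{app:tail}
\begin{proof}[Proof of Lemma \ref{lem:tail}]
Let $u\in C_0$ solve $\LL u=f(u)+h_0$, with $h_0$ bounded and compactly supported. Then $u=G*(Vu+h_0)$, where $V=f(u)/u\in C_0$. We apply \eqref{eq:weight} with any rate $\theta'<a$ and with $\psi=\min(|x|,n)$. Since $V$ is small outside a large ball, $\|u\|_\psi\le C+\frac12\|u\|_\psi$, with $C$ independent of $n$. Hence $|u|\le Ce^{-\theta'|x|}$, and \eqref{eq:weight} gives the same bound for $\nabla u$.

Let $\mathbf e$ be the first coordinate vector. We have $\Phi(r\mathbf e)=(c_m+o(1))r^{-(m-1)/2}e^{ikr}$ with $c_m\ne0$. If $|h|\le Ce^{-a'|x|}$ for some $a'>a$, then
\begin{equation}\label{eq:far}
(\Phi*h)(r\mathbf e)=\big(\mathfrak c(h)+o(1)\big)\Phi(r\mathbf e),\qquad\mathfrak c(h)\bydef\int h(y)e^{-iky_1}dy .
\end{equation}
Indeed, for $|y|\le r/2$ the ratio $\Phi(r\mathbf e-y)/\Phi(r\mathbf e)$ is bounded by $Ce^{a|y|}$ and tends to $e^{-iky_1}$. The region $|y|>r/2$ contributes $O(e^{-ar-(a'-a)r/4})$.

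Take $h=f(U)$. We claim that $\mathfrak c(h)\ne0$. Suppose otherwise, and let $\Psi=\Phi*h$, so that $U=\eps^{-1}\operatorname{Im}\Psi$. The function $w(r)=r^{(m-1)/2}\Psi(r)$ is $o(e^{-ar})$. Since $-\Delta\Psi-k^2\Psi=h$ and $|h|\le C|U||\Psi|$, it satisfies $w''+k^2w=F$ with $|F|\le Cr^{-2}|w|$ for large $r$. No nonzero solution of $w''+k^2w=0$ is $o(e^{-ar})$, and therefore
\[
w(r)=\int_r^\infty\frac{\sin k(s-r)}kF(s)\,ds .
\]
The quantity $w^*(r)=\sup_{s\ge r}e^{as}|w(s)|$ then satisfies $w^*(r)\le Cw^*(r)/r$. So $U$ vanishes for large $r$, and $U=0$ by uniqueness for the radial ODE. This contradiction proves the claim.

Finally, $J=G*h*h$ and $\mathfrak c(\partial_1(h*h))=ik\,\mathfrak c(h)^2\ne0$. Applying \eqref{eq:far} to $\partial_1(h*h)$ gives
\[
J'(r)=\eps^{-1}\operatorname{Im}\big[(ik\,\mathfrak c(h)^2+o(1))\Phi(r\mathbf e)\big],
\]
which has the required form.
\end{proof}

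\section{Continuation of the planar spot}\label{app:planar}
\begin{proof}[Proof of Lemma \ref{lem:planar}]
We work with radial functions on $\R^2$ and the norm $\|w\|^2=\eps^{-1}\int w\LL w$. Constants do not depend on the small parameter $\eps$. We regard the function $\omega_\eps$ of \eqref{eq:omega} as a radial function on $\R^2$.

\emph{Step 1: multilinear estimates.} Write $w(r)=\int J_0(\rho r)\,d\lambda_w(\rho)$. The Cauchy-Schwarz inequality gives $\int(1+\rho^{-1/2})\,d|\lambda_w|\le C\|w\|$, so $|w|\le C(1+r)^{-1/2}\|w\|$. Also $\|w\|_2\le\eps^{-1/2}\|w\|$. Splitting the integral at $r=1/\eps$, we obtain
\begin{equation}\label{eq:L4}
\|w\|_4^4\le C|\log\eps|\,\|w\|^4 .
\end{equation}
For $0<\delta\le\frac14$, let $w^\flat$ be the part of $w$ with frequencies $|\rho-1|\le\delta$, and let $w^\sharp=w-w^\flat$. Then $\|w^\sharp\|_2+|w^\sharp(0)|\le C_\delta\sqrt\eps\,\|w\|$. The convolution formula for measures on circles gives
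\begin{equation}\label{eq:triangle}
\int w_1^\flat w_2^\flat w_3^\flat\,dx=\int_{|\rho_i-1|\le\delta}\frac{d\lambda_{w_1}(\rho_1)\,d\lambda_{w_2}(\rho_2)\,d\lambda_{w_3}(\rho_3)}{\operatorname{Area}(\rho_1,\rho_2,\rho_3)},
\end{equation}
where the denominator is the area of the triangle with sides $\rho_i$. By \eqref{eq:L4}, the products containing some $w_i^\sharp$ contribute at most $C_\delta\sqrt{\eps|\log\eps|}\prod\|w_i\|$. Letting $\eps\to0$ and then $\delta\to0$, we get
\begin{equation}\label{eq:rankone}
\int w_1w_2w_3=\frac4{\sqrt3}\,w_1(0)w_2(0)w_3(0)+o(1)\prod\|w_i\| .
\end{equation}

\emph{Step 2: a bound on the spot.} For $\mu\notin\mathcal D$, Lemma \ref{lem:focusing} provides a nondegenerate spot $v$ of $\LL v=\eps v^2$, with $v=\int e^{ix\cdot\xi}\phi\,d\xi$ and $\phi=\omega_\eps\,(\phi*\phi)>0$. We show that $\|v\|\le C$. The Schur test with weight $\phi$ gives
\[
\int\phi\,(\omega_\eps*\omega_\eps)=\iint\phi(\xi-\xi')\omega_\eps(\xi)\omega_\eps(\xi')\le\int\omega_\eps^2\,\frac{\phi*\phi}\phi=\int\omega_\eps\le C .
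\]
We have $\omega_\eps\ge c/\eps$ on the annulus $||\xi|-1|\le\eps$. This annulus meets each of its translates by a vector of $B\bydef\{|\xi|\le\frac32\}$ in a set of area at least $c\eps^2$. Hence $\omega_\eps*\omega_\eps\ge c$ on $B$, and $\int_B\phi\le C$.

Let $M=\int\phi$. As in Lemma \ref{lem:compact}, integrating the equation shows that half of the mass lies in $C(1+\eps M)$ unit squares. These have diameter less than $\frac32$, so
\[
\frac{M^2}{C(1+\eps M)}\le\int_B\phi*\phi=\int_B\frac\phi{\omega_\eps}\le\frac C\eps .
\]
It follows that $\eps M\to0$. Outside $B$ we have $\omega_\eps\le C\eps$, so $M\le C+C\eps M^2$. Thus $M\le C$.

Now take $\delta=\frac14$. The equation gives $\|v^\sharp\|_\infty\le C\eps$ and $\|v^\sharp\|_2\le C\eps\|v\|_4^2$. Therefore $|v|\le C(1+r)^{-1/2}+C\eps$, and $\|v\|_4^4\le C|\log\eps|+C\|v\|^2$. Using \eqref{eq:triangle},
\[
\|v\|^2=\int v^3\le CM^3+C\eps\|v\|_4^4\le C+C\eps\|v\|^2 .
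\]
So $\|v\|\le C$. The identity $\|v\|^2=\int v^3$ and \eqref{eq:rankone} also give $\|v\|\ge c$.

\emph{Step 3: continuation.} On radial functions, the operator $\mathbb Tw=2\eps\LL^{-1}(vw)$ is compact and self-adjoint. By \eqref{eq:rankone}, it is within $o(1)$ of an operator of rank one. Since $\mathbb Tv=2v$, all its other eigenvalues are $o(1)$, and $\|(I_d-\mathbb T)^{-1}\|\le2$. By \eqref{eq:L4}, \eqref{eq:rankone} and the contraction principle, the equation
\[
\LL w=\eps(w^2-\beta w^3)
\]
has a branch of spots $w_\beta$ with $w_0=v$, analytic on a neighborhood of an interval $|\beta|\le c/|\log\eps|$.

The operator \eqref{eq:A}, written for this equation, is analytic in $\beta$ and invertible at $\beta=0$. By the analytic Fredholm theorem, it is invertible for all but finitely many $\beta$ in that interval. Finally, $U=-\eps w_\beta/\nu_1$ solves \eqref{eq:stat} when $\beta=\eps\nu_2/\nu_1^2$.
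\end{proof}

\end{document}
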